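\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\newcommand\R{\mathbb{R}}
\newcommand\Z{\mathbb{Z}}
\newcommand\A{{\bf A}}
\newcommand\LL{\mathcal{L}}
\newcommand\HH{\mathcal{H}}
\newcommand\CC{\mathcal{C}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\dist}{\operatorname{dist}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem*{theoremA}{Theorem A}

\begin{document}

\title[Bochner-Riesz means for magnetic Schr\"odinger operators]{A short proof of the Bochner-Riesz theorem for critical magnetic Schr\"odinger operators in $\R^2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Miao, Yan and Zhang proved that, for $1\le p\le\infty$ and $p\ne2$, the Bochner-Riesz means of order $\delta$ of a scaling critical magnetic Schr\"odinger operator are bounded on $L^p(\R^2)$ exactly when $\delta>\max\{0,2|1/2-1/p|-1/2\}$. We give a short proof of both directions, including $p=1$ and $p=\infty$. The main observation is that Bessel's integral for $J_k$ also represents $J_{k+\alpha}$, $k\geq0$, once a smooth amplitude independent of $k$ is inserted. At unit frequency, the magnetic operator is therefore intertwined with the Laplacian by the Riesz projections on circles and two operators with rapidly decreasing kernels.
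\end{abstract}

\maketitle

\section{Introduction}

Let $\A\in W^{1,\infty}(\mathbb S^1;\R^2)$ satisfy $\A(\hat x)\cdot\hat x=0$, where $\hat x=x/|x|$, and let $\LL_\A$ be the Friedrichs extension of
\begin{equation}\label{LA}
-\Big(\nabla+i\frac{\A(\hat x)}{|x|}\Big)^2\quad\text{on } C_c^\infty(\R^2\setminus\{0\}).
\end{equation}
The model case is the Aharonov-Bohm potential \cite{AB},
\begin{equation}\label{AB}
\A(\hat x)=\alpha(-\hat x_2,\hat x_1),\qquad \alpha\in\R,
\end{equation}
for which we write $\LL_\alpha$. In particular $\LL_0=-\Delta$. The potential scales like the gradient, so it is not a small perturbation at any frequency. Nevertheless $\LL_\A$ shares many estimates with the Laplacian. See \cite{FFFP} for time decay, \cite{FZZ,GYZZ} for Strichartz estimates and \cite{FZZ1} for resolvent estimates.

This paper concerns the Bochner-Riesz means of order $\delta\ge0$,
\[
S^\delta_\lambda(\LL_\A)=m_\delta\big(\lambda^{-1}\sqrt{\LL_\A}\big),\qquad m_\delta(\rho)=(1-\rho^2)_+^\delta,\quad\lambda>0,
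\]
where $m_0$ is the indicator function of $(-1,1)$. The critical index is
\[
\delta_c(p)=\max\Big\{0,\,2\Big|\frac12-\frac1p\Big|-\frac12\Big\}.
\]
For the Laplacian in the plane the answer is classical. Sufficiency is due to Carleson and Sj\"olin \cite{CS}, and necessity to Herz \cite{Herz} and Fefferman \cite{Fef}.

\begin{theoremA}
Let $\delta\geq0$, $1\le p\le\infty$ and $p\ne2$. Then $S_1^\delta(-\Delta)$ is bounded on $L^p(\R^2)$ if and only if $\delta>\delta_c(p)$.
\end{theoremA}

General theorems for elliptic operators, such as those of \cite{DOS,COSY}, rest on $L^p\to L^2$ estimates and do not reach the decisive exponents $p=4/3$ and $p=4$. For $\LL_\A$ the whole range was obtained by Miao, Yan and Zhang. Our aim is a simpler proof of their theorem.

\begin{theorem}[{\cite[Theorem 1.1]{MYZ}}]\label{thm:main}
Let $\delta\geq0$, $1\le p\le\infty$ and $p\ne2$. The estimate
\begin{equation}\label{est:BR}
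\|S_\lambda^\delta(\LL_\A)f\|_{L^p(\R^2)}\le C\|f\|_{L^p(\R^2)}
\end{equation}
holds with $C$ independent of $\lambda>0$ and $f$ if and only if $\delta>\delta_c(p)$.
\end{theorem}

Operators are first defined on $L^2\cap L^p$. By self-adjointness, \eqref{est:BR} is equivalent to the same estimate for $p'$. The extension to all of $L^\infty$ is the adjoint of the operator on $L^1$.

Two approaches to Theorem \ref{thm:main} precede ours. In \cite{MYZ} the kernel of $S^\delta_\lambda(\LL_\A)$ is computed. It is the sum of a geometric term with a jump and a singular diffractive term, and both are estimated as oscillatory integral operators. For necessity, \cite{MYZ} appeals to the transplantation theorem of \cite{KST}. This method was carried over to negative orders in \cite{GZZ} and to flat cones in \cite{JZZ}.

The second approach, which is the closest to ours, transfers estimates through products $\HH_\nu\HH_\mu$ of Hankel transforms. For a single pair of orders it goes back to Guy \cite{Guy}. Ruijsenaars \cite{Rui} expressed the Aharonov-Bohm wave operators by such products. Intertwining operators of this kind were bounded on $L^p$ for electric perturbations in \cite{MSZ,FSWZZ}, and applied to Bochner-Riesz means in \cite{FSWZZ}. D'Ancona, Gao and Zhang \cite{DGZ} prove sharp weighted bounds for the Aharonov-Bohm wave operators. The unweighted case, which they describe as already known, implies Theorem \ref{thm:main} for $1<p<\infty$. Their proof uses the Mellin transform. The symbols are quotients of four Gamma functions, which have to be continued off the $L^2$ line and estimated uniformly in the angular mode. They also show that the wave operators are unbounded on $L^1$ and $L^\infty$.

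We keep the idea of intertwining, and bound the intertwining operator by an elementary argument. The main points are as follows.

\begin{itemize}
\item Bessel's integral for $J_k$ represents $J_{k+\alpha}$ for all $k\ge0$ after one smooth amplitude is inserted (Lemma \ref{lem:bessel}). This follows from Schl\"afli's formula by integration by parts.

\item The multiplier $m_\delta$ is singular only at frequency $1$, so we intertwine only near that frequency. There the lemma gives the intertwining operator exactly as
\[
T_+P_++T_-P_-,
\]
where $P_\pm$ are the Riesz projections in the angle and $T_\pm$ have kernels of size $O((1+|x-y|)^{-3})$. Both directions of Theorem A then transfer for $1<p<\infty$. We need no kernel formula for $\LL_\A$, no Mellin transform, and no multiplier theorem of Mikhlin or Marcinkiewicz type.

\item The smooth part of $m_\delta$, and sufficiency for $p=1,\infty$, are covered by one standard argument with finite propagation speed. Necessity for $p=1,\infty$ comes from an explicit radial function.
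\end{itemize}

Theorem A is the case $\A=0$ of Theorem \ref{thm:main}, and both earlier approaches also rely on the Carleson-Sj\"olin theory. Apart from it, we quote only separation of variables for $\LL_\alpha$, classical formulas for Bessel functions, and M.~Riesz's theorem on conjugate functions.

Section \ref{sec:pre} contains the spectral representation and the lemma on Bessel functions. Section \ref{sec:main} deduces Theorem \ref{thm:main} from Propositions \ref{prop:transfer} and \ref{prop:L1}, which are proved in Sections \ref{sec:transfer} and \ref{sec:L1}. The appendix recalls the proof of finite propagation speed.

\section{The spectral representation and Bessel's integral}\label{sec:pre}

\subsection{The spectral representation}
Write $x=r(\cos\theta,\sin\theta)$ and $\A(\hat x)=A(\theta)(-\sin\theta,\cos\theta)$. Then
\[
\LL_\A=-\partial_r^2-r^{-1}\partial_r+r^{-2}\big(-i\partial_\theta+A(\theta)\big)^2.
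\]
Let $\alpha\in[0,1)$ be the fractional part of the flux $\frac1{2\pi}\int_0^{2\pi}A(\theta)\,d\theta$. The function $U(\theta)=\exp\big(i\int_0^\theta(A(\theta')-\alpha)\,d\theta'\big)$ is $2\pi$-periodic and unimodular, and
\[
(-i\partial_\theta+\alpha)(Uf)=U(-i\partial_\theta+A)f.
\]
Multiplication by $U^{\pm1}$ preserves the $H^1$ functions with compact support in $\R^2\setminus\{0\}$, and these are a form core for both $\LL_\A$ and $\LL_\alpha$. Hence
\begin{equation}\label{gauge}
\LL_\A=U^{-1}\LL_\alpha U.
\end{equation}

For $\nu\ge0$ the Hankel transform
\[
\HH_\nu g(\rho)=\int_0^\infty J_\nu(r\rho)g(r)\,r\,dr
\]
extends to a self-adjoint unitary operator on $L^2((0,\infty),r\,dr)$. Separation of variables gives, for every bounded Borel function $F$,
\begin{equation}\label{calculus}
F(\sqrt{\LL_\alpha})\sum_{k\in\Z}f_k(r)e^{ik\theta}
=\sum_{k\in\Z}\big(\HH_{|k+\alpha|}F\,\HH_{|k+\alpha|}f_k\big)(r)\,e^{ik\theta},
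\end{equation}
where $F$ acts on the right by multiplication. See \cite{Rui,PR}, or \cite[Section 2]{DGZ}.

\subsection{Bessel's integral for shifted orders}
For $\beta=0$ the next identity holds with $a_0=1$, and it is Bessel's integral. What matters is that $a_\beta$ does not depend on $k$.

\begin{lemma}\label{lem:bessel}
For each $\beta\in\R$ there is a smooth function $a_\beta(t,\phi)$ on $(0,\infty)\times(\R/2\pi\Z)$ such that $t^\ell\partial_t^\ell\partial_\phi^ja_\beta$ is bounded for all $\ell,j\ge0$, and
\begin{equation}\label{bessel}
J_{k+\beta}(t)=\frac1{2\pi}\int_{-\pi}^{\pi}e^{it\sin\phi-ik\phi}\,a_\beta(t,\phi)\,d\phi
\end{equation}
for all $t>0$ and all integers $k>-\beta$.
\end{lemma}

\begin{proof}
Let $\nu,t>0$. Schl\"afli's formula \cite[\S6.2]{Watson} states that
\[
J_\nu(t)=\frac1{2\pi i}\int_\CC e^{\Phi(z)}\,dz,\qquad \Phi(z)=t\sinh z-\nu z,
\]
where $\CC$ is the polygonal path through $\infty-i\pi$, $-i\pi$, $i\pi$, $\infty+i\pi$. On $\CC$ we have $|e^\Phi|=e^{-t\sinh s-\nu s}$, where $s=\operatorname{Re}z\geq0$. Fix $\chi\in C_c^\infty(-\pi,\pi)$ equal to $1$ on $[-\frac{2\pi}3,\frac{2\pi}3]$. Putting $z=i\phi$ on the vertical side, we get
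\begin{equation}\label{split}
J_\nu(t)=\frac1{2\pi}\int_{-\pi}^\pi e^{it\sin\phi-i\nu\phi}\chi(\phi)\,d\phi+E_\nu(t),
\end{equation}
where $E_\nu(t)=\frac1{2\pi i}\int_\CC(1-\chi(\operatorname{Im}z))e^{\Phi}\,dz$. We claim that for all $\ell,N\geq0$,
\begin{equation}\label{error}
|t^\ell\partial_t^\ell E_\nu(t)|\le C_{\ell,N}\,(1+\nu^{-1})\,(\nu+t)^{-N}.
\end{equation}

On the part of $\CC$ where $|\operatorname{Im}z|\ge\frac{2\pi}3$, the number $\cosh z$ is real, $\cosh z\le-\frac12$, and $|\sinh z|\le2|\cosh z|$. On that part, therefore,
\[
\Lambda:=-\Phi'=\nu-t\cosh z\ \ge\ \nu+t/2,
\]
and $t\sinh z$ and all its $z$-derivatives are bounded by $2\Lambda$. It follows that every derivative of $1/\Lambda$ is $O(1/\Lambda)$. Define functions supported in that part by
\[
b_0=(1-\chi(\operatorname{Im}z))(t\sinh z)^\ell,\qquad b_{n+1}=(b_n/\Lambda)',
\]
where the prime is $d/dz$ along $\CC$. By induction, $b_n$ and each of its derivatives are $O(\Lambda^{\ell-n})$, uniformly in $\nu$ and $t$. Since $e^\Phi=-\Lambda^{-1}(e^\Phi)'$, integration by parts gives
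\[
2\pi i\,t^\ell\partial_t^\ell E_\nu(t)=\int_\CC b_0\,e^\Phi\,dz=\int_\CC b_{\ell+N}\,e^\Phi\,dz.
\]
There are no boundary terms, because each $b_n$ is the restriction of a holomorphic function near the corners $\pm i\pi$, and $e^\Phi$ decays faster than any exponential at infinity. As $\int_\CC|e^\Phi||dz|\le2\pi+2/\nu$, the claim follows.

Now set, for $|\phi|\le\pi$,
\[
a_\beta(t,\phi)=\chi(\phi)e^{-i\beta\phi}+\sum_{k>-\beta}E_{k+\beta}(t)\,e^{ik\phi-it\sin\phi}.
\]
Each term extends to a smooth periodic function of $\phi$. Applying $t^\ell\partial_t^\ell\partial_\phi^j$ to the exponential in the sum costs a factor $O((1+|k|+t)^{\ell+j})$, and $k+\beta\ge c_\beta(1+|k|)$ with $c_\beta>0$ for the $k$ that occur. So \eqref{error} gives the required bounds. Finally, integrating term by term turns \eqref{bessel} into \eqref{split} with $\nu=k+\beta$.
\end{proof}

\begin{remark}\rm
The kernel formulas of \cite{FZZ,GYZZ,MYZ} come from the companion integral for $I_\nu$, in which $\cosh z$ replaces $\sinh z$. The corners $\pm i\pi$ are critical points of $\cosh z$, and this is why the diffractive term is delicate. They are not critical points of $\sinh z$.
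\end{remark}

\section{The proof of the main theorem}\label{sec:main}

By scaling we may take $\lambda=1$, and by \eqref{gauge} we may replace $\LL_\A$ by $\LL_\alpha$. The case $\alpha=0$ is Theorem A, so from now on $0<\alpha<1$. We use two propositions.

\begin{proposition}\label{prop:transfer}
Let $1<p<\infty$, and let $F$ be a bounded Borel function on $[0,\infty)$ supported in $[\frac12,1]$. Then $F(\sqrt{\LL_\alpha})$ is bounded on $L^p(\R^2)$ if and only if $F(\sqrt{-\Delta})$ is.
\end{proposition}

\begin{proposition}\label{prop:L1}
Let $F$ be a real, even, compactly supported function in the Sobolev space $H^s(\R)$, where $s>1$. Then $F(\sqrt{\LL_\alpha})$ is bounded on $L^p(\R^2)$ for $1\le p\le\infty$.
\end{proposition}

\subsection{The case $1<p<\infty$}
Take a real even $\psi\in C_c^\infty(-1,1)$ equal to $1$ on $[-\frac12,\frac12]$. Then $\psi m_\delta$ is an even function in $C_c^\infty(\R)$. It is an $L^p$ multiplier for $\sqrt{\LL_\alpha}$ by Proposition \ref{prop:L1}, and for $\sqrt{-\Delta}$ because the convolution kernel is a Schwartz function. Proposition \ref{prop:transfer} applies to $(1-\psi)m_\delta$. Hence $S_1^\delta(\LL_\alpha)$ is bounded on $L^p$ if and only if $S_1^\delta(-\Delta)$ is, and Theorem A finishes this case.

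\subsection{The cases $p=1$ and $p=\infty$}
By duality it suffices to take $p=1$, where $\delta_c=\frac12$. The Fourier transform of $m_\delta$ on $\R$ is $O(|\tau|^{-1-\delta})$, so $m_\delta\in H^s(\R)$ for $s<\delta+\frac12$. Thus Proposition \ref{prop:L1} gives \eqref{est:BR} when $\delta>\frac12$.

For the converse we adapt Herz's radial example. Sonine's integral \cite[\S12.11]{Watson} reads
\[
u_\delta(r):=\HH_\alpha(\rho^\alpha m_\delta)(r)=2^\delta\Gamma(\delta+1)\,r^{-\delta-1}J_{\alpha+\delta+1}(r).
\]
This function is bounded. Since $J_\nu(r)=\sqrt{2/(\pi r)}\cos(r-\frac{\nu\pi}2-\frac\pi4)+O(r^{-3/2})$ as $r\to\infty$, we have $u_\delta(|x|)\in L^1(\R^2)$ exactly when $\delta>\frac12$. Let
\[
h(\rho)=(2-\rho^2)_+-(1-\rho^2)_+,\qquad f(x)=\HH_\alpha(\rho^\alpha h)(|x|).
\]
Then $f$ is a linear combination of $u_1(\sqrt2|x|)$ and $u_1(|x|)$, so $f\in L^1\cap L^2$. As $h=1$ on $[0,1]$, the term $k=0$ of \eqref{calculus} gives $S_1^\delta(\LL_\alpha)f(x)=u_\delta(|x|)$. So boundedness on $L^1$ forces $\delta>\frac12$.

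This proves Theorem \ref{thm:main}, subject to the two propositions.

\section{The proof of Proposition \ref{prop:transfer}}\label{sec:transfer}

Fix a real $\eta\in C_c^\infty(0,\infty)$ equal to $1$ on $[\frac12,1]$, and define a bounded operator on $L^2(\R^2)$ by
\[
V\sum_{k\in\Z}f_k(r)e^{ik\theta}=\sum_{k\in\Z}\big(\HH_{|k+\alpha|}\,\eta\,\HH_{|k|}f_k\big)(r)\,e^{ik\theta}.
\]
Since $\HH_\nu^2=I$ and $\eta^2F=F$, formula \eqref{calculus} gives
\[
F(\sqrt{\LL_\alpha})=VF(\sqrt{-\Delta})V^*,\qquad F(\sqrt{-\Delta})=V^*F(\sqrt{\LL_\alpha})V.
\]
It therefore suffices to show that $V$ is bounded on $L^p$ for every $1<p<\infty$, since the same then holds for $V^*$.

Write $\xi=\rho(\cos\omega,\sin\omega)$ and $\hat f(\xi)=\int e^{-ix\cdot\xi}f(x)\,dx$. With the amplitudes of Lemma \ref{lem:bessel}, define for $x\neq0$
\begin{align*}
\sigma_\pm(x,\xi)&=\eta(\rho)\,a_{\pm\alpha}\big(r\rho,\tfrac\pi2\pm(\theta-\omega)\big),\\
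T_\pm f(x)&=\frac1{(2\pi)^2}\int_{\R^2}e^{ix\cdot\xi}\sigma_\pm(x,\xi)\hat f(\xi)\,d\xi.
\end{align*}
The function $\sigma_\pm(x,\cdot)$ is supported in a fixed annulus. Each of its $\xi$-derivatives is bounded uniformly in $x$, because $\rho\partial_\rho$ and $\partial_\omega$ act on $a_{\pm\alpha}$ as $t\partial_t$ and $\mp\partial_\phi$. Integrating by parts in $\xi$, we bound the kernel of $T_\pm$ by
\[
\Big|\frac1{(2\pi)^2}\int_{\R^2}e^{i(x-y)\cdot\xi}\sigma_\pm(x,\xi)\,d\xi\Big|\le C(1+|x-y|)^{-3}.
\]
By Young's inequality, $T_\pm$ are bounded on $L^p$ for $1\leq p\leq\infty$.

Let $P_+$ and $P_-$ be the projections onto the angular modes $k\ge0$ and $k\le-1$. We claim that
\begin{equation}\label{key}
V=T_+P_++T_-P_-.
\end{equation}
Both sides are bounded on $L^2$, so it is enough to test on $f=g(r)e^{ik\theta}$. For such $f$, Bessel's integral gives $\hat f(\xi)=2\pi i^{-|k|}e^{ik\omega}\HH_{|k|}g(\rho)$. Take the upper sign if $k\ge0$ and the lower sign if $k\le-1$, and substitute $\phi=\frac\pi2\pm(\theta-\omega)$. Then
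\[
x\cdot\xi=r\rho\sin\phi,\qquad i^{-|k|}e^{ik\omega}=e^{ik\theta}e^{-i|k|\phi},\qquad |k|\pm\alpha=|k+\alpha|>0.
\]
Hence
\[
T_\pm f(x)=e^{ik\theta}\int_0^\infty\Big[\frac1{2\pi}\int_{-\pi}^\pi e^{ir\rho\sin\phi-i|k|\phi}a_{\pm\alpha}(r\rho,\phi)\,d\phi\Big]\eta(\rho)\,\HH_{|k|}g(\rho)\,\rho\,d\rho.
\]
By \eqref{bessel} the bracket is $J_{|k+\alpha|}(r\rho)$, so $T_\pm f=Vf$. This proves \eqref{key}.

By M.~Riesz's theorem \cite{Riesz}, the projection of a Fourier series onto its nonnegative frequencies is bounded on $L^p(\R/2\pi\Z)$ for $1<p<\infty$. Applying it on each circle $|x|=r$ and integrating in $r$ shows that $P_+$ and $P_-=I-P_+$ are bounded on $L^p(\R^2)$. By \eqref{key}, so is $V$. \qed

\begin{remark}\rm
The operators $T_\pm$ resemble the time-independent modifiers of Isozaki and Kitada \cite{IK}; see \cite{RY} for potentials of Aharonov-Bohm type. Those modifiers intertwine approximately, whereas \eqref{key} is an identity.
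\end{remark}

\section{The proof of Proposition \ref{prop:L1}}\label{sec:L1}

We follow the well-known scheme that combines a Plancherel estimate with finite propagation speed; see \cite{CGT,DOS,COSY}.

Bessel's inequality for the Fourier coefficients \eqref{bessel} gives
\[
\sum_{k\in\Z}J_{|k+\alpha|}(t)^2\le\|a_\alpha\|_\infty^2+\|a_{-\alpha}\|_\infty^2,\qquad t>0.
\]
Let $G$ be a real bounded Borel function. Duality and the Cauchy-Schwarz inequality in $(k,\rho)$, applied to \eqref{calculus}, then yield
\begin{equation}\label{planch}
\|G(\sqrt{\LL_\alpha})\|_{L^1\to L^2}^2=\|G(\sqrt{\LL_\alpha})\|_{L^2\to L^\infty}^2\le C\int_0^\infty|G(\rho)|^2\rho\,d\rho.
\end{equation}

Let $1=\sum_{j\ge0}\kappa_j(\tau)$ be a standard smooth even dyadic partition of unity on $\R$. Thus $\kappa_0$ is supported in $|\tau|\le2$, the other $\kappa_j$ are supported in $2^{j-1}\le|\tau|\le2^{j+1}$, and $\kappa_j,\kappa_j'$ are uniformly bounded. Define $F_j$ by $\widehat{F_j}=\kappa_j\widehat F$. Since $\widehat F\in L^1$, the series $\sum_jF_j$ converges uniformly to $F$. Both $F$ and $\rho F$ belong to $H^s$, so
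\begin{equation}\label{Fj}
\int_\R(1+\rho^2)|F_j|^2\,d\rho=\frac1{2\pi}\int_\R\big(|\kappa_j\widehat F|^2+|(\kappa_j\widehat F)'|^2\big)\,d\tau\le C2^{-2js}.
\end{equation}

Let $f\in L^2$ be supported in a unit square. As $F_j$ is even,
\[
F_j(\sqrt{\LL_\alpha})f=\frac1{2\pi}\int_{|\tau|\le2^{j+1}}\widehat{F_j}(\tau)\cos(\tau\sqrt{\LL_\alpha})f\,d\tau.
\]
By finite propagation speed (Lemma \ref{lem:speed}), this function is supported in a set of area $O(2^{2j})$. The Cauchy-Schwarz inequality, \eqref{planch} and \eqref{Fj} give
\[
\|F_j(\sqrt{\LL_\alpha})f\|_{L^1}\le C2^j\|F_j(\sqrt{\LL_\alpha})f\|_{L^2}\le C2^{j(1-s)}\|f\|_{L^1}.
\]
Summing over $j$, and then over a tiling of $\R^2$ by unit squares, shows that $F(\sqrt{\LL_\alpha})$ is bounded on $L^1$. Duality and interpolation give the other exponents. \qed

\section{Appendix: Finite propagation speed}

We include the usual energy argument, to show that the singularity at the origin does not affect it.

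\begin{lemma}\label{lem:speed}
If $f\in L^2(\R^2)$ is supported in a square $Q$, then $\cos(\tau\sqrt{\LL_\alpha})f$ vanishes where $\dist(x,Q)>|\tau|$.
\end{lemma}

\begin{proof}
By density we may assume that $f$ is smooth and compactly supported in $Q\setminus\{0\}$. Then $u=\cos(\tau\sqrt{\LL_\alpha})f$ is a smooth function of $\tau$ with values in the domain of $\LL_\alpha$. Let $\nabla_\alpha$ be the magnetic gradient in \eqref{LA}, with $\A$ as in \eqref{AB}. For $M,d>0$ put
\[
w=e^{M\min\{\dist(x,Q),\,d\}},\qquad \mathcal E(\tau)=\int_{\R^2} w\,\big(|\partial_\tau u|^2+|\nabla_\alpha u|^2\big)\,dx.
\]
Multiplication by the bounded Lipschitz function $w$ preserves the form domain. Pairing $\partial_\tau^2u=-\LL_\alpha u$ with $w\,\partial_\tau u$ therefore gives
\[
|\mathcal E'(\tau)|=\Big|2\operatorname{Re}\int_{\R^2}\overline{\partial_\tau u}\;\nabla w\cdot\nabla_\alpha u\,dx\Big|\le M\mathcal E(\tau).
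\]
Since $\mathcal E(0)=\|\nabla_\alpha f\|_{L^2}^2$, it follows that
\[
\int_{\dist(x,Q)>d}|\partial_\tau u|^2\,dx\le e^{M(|\tau|-d)}\|\nabla_\alpha f\|_{L^2}^2.
\]
Let $M\to\infty$. For $|\tau|<d$ we find that $\partial_\tau u$, and hence $u$, vanishes where $\dist(x,Q)>d$.
\end{proof}

\end{document}
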